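\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ent}{\mathrm{Ent}}

\title{A short proof of entropy dissipation for inhomogeneous zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bakry--\'Emery method proves entropy inequalities by differentiating the entropy production along the semi-group. For zero-range processes on the complete graph it breaks down outside a perturbative regime, because the decay of entropy need not be convex. Hermon \& Salez (AAP, 2021) nevertheless obtained a dimension-free modified log-Sobolev inequality by induction on the number of sites, and Caputo, M\"unch \& Salez (2024) improved its constant to the minimal rate increment by analyzing extremal functions under a curvature condition. We recover both results with one differentiation, applied to the entropy of a single particle instead of the entropy production. The proof is self-contained, and the only inequality it uses is $\log s\le s-1$.
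\end{abstract}
\tableofcontents

\newpage
\section{Introduction}
\subsection{Entropy dissipation}

Let $Q$ be an irreducible Markov generator on a finite set $\Omega$, reversible with respect to a probability measure $\pi$, and write $\EE$ for expectation under $\pi$. The \emph{entropy} and the \emph{Dirichlet form} are defined, for $f\colon\Omega\to(0,\infty)$ and $g\colon\Omega\to\mathbb{R}$, by
\begin{eqnarray*}
\ent(f) \ := \ \EE[f\log f]-\EE[f]\log\EE[f], & \quad & \cE(f,g) \ := \ -\EE[g\,Qf].
\end{eqnarray*}
Under the semi-group $P_t=e^{tQ}$, the function $P_tf$ stays positive and converges to the constant $\EE[f]$ as $t\to\infty$. By the chain rule, its entropy evolves according to
\begin{eqnarray}
\label{dissipation}
\frac{d}{dt}\,\ent(P_tf) & = & -\cE(P_tf,\log P_tf).
\end{eqnarray}
The \emph{modified log-Sobolev inequality} (\textsc{MLSI}) with constant $\alpha$ is the statement that
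\begin{eqnarray}
\label{MLSI}
\alpha\,\ent(f) & \le & \cE(f,\log f)\qquad\textrm{for all }f\colon\Omega\to(0,\infty).
\end{eqnarray}
By (\ref{dissipation}), it is equivalent to exponential decay of the entropy at rate $\alpha$. We denote the best constant by $\alpha(Q)$; see \cite{BT} for background.

\subsection{Zero-range dynamics}

Fix integers $n,m\ge 1$, a probability vector $p=(p_1,\ldots,p_n)$ and, for each site $i\in[n]$, a rate function $r_i\colon\Z_+\to[0,\infty)$ vanishing exactly at $0$. In the mean-field \emph{zero-range process} (\textsc{ZRP}) of Spitzer \cite{Spitzer}, a site $i$ holding $\ell$ particles emits one of them at rate $r_i(\ell)$, towards a destination drawn from $p$. Formally, the state space is $\Omega:=\{x\in\Z_+^n\colon x_1+\cdots+x_n=m\}$ and
\begin{eqnarray}
\label{generator}
(Qf)(x) & := & \sum_{k=1}^n r_k(x_k)\sum_{j=1}^np_j\left(f(x-e_k+e_j)-f(x)\right),
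\end{eqnarray}
where $e_1,\ldots,e_n$ are the coordinate vectors and terms with $x_k=0$ are omitted. The reversible law is
\begin{eqnarray}
\label{statio}
\pi(x) & = & \frac1Z\prod_{i=1}^n\frac{p_i^{x_i}}{r_i(1)\cdots r_i(x_i)},
\end{eqnarray}
where $Z$ is a normalizing constant. A site with $p_i=0$ is empty under $\pi$ and never receives a particle, so deleting it changes neither side of (\ref{MLSI}). We therefore assume that all $p_i$ are positive, which makes $Q$ irreducible.

\subsection{Result and related works}

We are interested in bounds on $\alpha(Q)$ that do not depend on $n$, $m$ or $p$. Our only hypothesis is that the rates increase uniformly.

\begin{assumption}\label{assume:rates}
For some $\delta>0$, we have $r_i(\ell+1)-r_i(\ell)\ge\delta$ for all $i\in[n]$ and $\ell\in\Z_+$.
\end{assumption}

Suppose for a moment that the increments are also bounded above by some $\Delta$. For uniform $p$, a dimension-free \textsc{MLSI} was proved by Caputo \& Posta \cite{CP} when $r_1=\cdots=r_n$, and by Caputo, Dai Pra \& Posta \cite{CDP} when $\Delta<2\delta$. The conjecture that these restrictions are unnecessary was confirmed by the following theorem.

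\begin{theorem}[Hermon \& Salez, \cite{HS}]\label{th:HS}
If all rate increments lie in $[\delta,\Delta]\subset(0,\infty)$, then for every $n$, $m$ and $p$,
\begin{eqnarray*}
\alpha(Q) & \ge & \frac{\delta^2}{2\Delta}.
\end{eqnarray*}
\end{theorem}

The proof in \cite{HS} is an induction on $n$. Its main step combines a coupling, built from an estimate on the invariant law of a tagged process, with the \textsc{MLSI} of \cite{CDP} for birth-and-death chains. The dependence on $\Delta$ was later removed.

\begin{theorem}[Caputo, M\"unch \& Salez, \cite{CMS}]\label{th:main}
Under Assumption \ref{assume:rates}, for every $n$, $m$ and $p$,
\begin{eqnarray*}
\alpha(Q) & \ge & \delta.
\end{eqnarray*}
\end{theorem}

Since $\delta\le\Delta$, this contains Theorem \ref{th:HS}, and it is the shortest earlier route to it that we know. It is deduced in \cite[Section 3.5]{CMS} from a general curvature criterion, which originates in the work of M\"unch \cite[Theorem 4.4]{Munch} and was developed further in \cite{CS}. To prove the criterion, one extracts an extremal function by compactness, derives its Euler--Lagrange equation, and compares the Lipschitz constants of the two sides. A separate spectral argument covers the case where near-extremizers tend to a constant. The curvature hypotheses are then checked for the \textsc{ZRP} by a coupling.

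The purpose of this note is to prove Theorem \ref{th:main}, and hence Theorem \ref{th:HS}, by a direct computation which needs no induction, extremal function, metric or auxiliary \textsc{MLSI}. We consider the functional $\cS(f)$ obtained by freezing $m-1$ particles, taking the entropy of $f$ in the position of the last one, and summing over the frozen configuration; see (\ref{def:S}). One differentiation shows that $\cS-\delta\,\ent$ is non-increasing along the semi-group, and this yields
\begin{eqnarray}
\label{sandwich}
\delta\,\ent(f) \ \le & \cS(f) & \le \ \cE(f,\log f).
\end{eqnarray}

The general scheme is that of Bakry \& \'Emery \cite{BE}. Its closest implementations are those of Caputo, Dai Pra \& Posta \cite{CDP} and Conforti \cite{Conforti}; in particular, Conforti already uses convexity to discard the jumps that neighboring configurations have in common, as we do below. Both works differentiate $\cE(P_tf,\log P_tf)$, and thereby prove that $t\mapsto\ent(P_tf)$ is convex. This can be false for large $\Delta/\delta$ \cite{CDP}, so that approach cannot reach Theorem \ref{th:HS}. Monotonicity along a semi-group is also a known way to prove entropy subadditivity \cite{CLL,BCLM}. The two identities of Lemma \ref{lm:identities} are known too: the first is the generator form of the monotone coupling used in \cite{HS}, and the second is the one-particle representation of the Dirichlet form exploited in \cite{HSgap}. What we believe to be new is the choice of $\cS$ as the quantity to differentiate, and the resulting Proposition \ref{pr:main}.

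\section{Proofs}

Throughout this section, Assumption \ref{assume:rates} is in force and $f$ is a positive function on $\Omega$.

\subsection{Removing one particle}

Let $\Omega'$ and $Q'$ be the state space and generator of the same \textsc{ZRP} with $m-1$ particles (if $m=1$, then $\Omega'=\{0\}$ and $Q'=0$). For $y\in\Omega'$, define $w(y)$ by the formula (\ref{statio}), with the \emph{same} constant $Z$. Then $w$ is a multiple of the invariant law of $Q'$, and we have
\begin{eqnarray}
\label{weights}
wQ' \ = \ 0, & \quad & \pi(y+e_i)\,r_i(y_i+1) \ = \ w(y)\,p_i.
\end{eqnarray}
For $y\in\Omega'$ and $i\in[n]$, set
\[
f_i(y):=f(y+e_i),\qquad \bar f(y):=\sum_{j=1}^np_jf_j(y),\qquad a_i(y):=r_i(y_i+1)-r_i(y_i)\ \ge\ \delta.
\]
In the sums below, $y$ and $z$ range over $\Omega'$ and $i$ ranges over $[n]$.

\begin{lemma}[Generator and Dirichlet form]\label{lm:identities}
With this notation,
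\begin{eqnarray}
\label{commutation}
(Qf)(y+e_i) & = & (Q'f_i)(y)-a_i(y)\left(f_i(y)-\bar f(y)\right),\\
\label{dirichlet}
\cE(f,\log f) & = & \sum_{y,i}w(y)p_i\left(f_i(y)-\bar f(y)\right)\log\frac{f_i(y)}{\bar f(y)}.
\end{eqnarray}
\end{lemma}

\begin{proof}
At $x=y+e_i$ we have $r_k(x_k)=r_k(y_k)+a_i(y){\bf 1}_{(k=i)}$. Inserting this into (\ref{generator}) gives (\ref{commutation}). Next, multiply (\ref{generator}) by $-\pi(x)g(x)$ and sum over $x\in\Omega$. Writing $x=y+e_i$ in the term with $k=i$ and using (\ref{weights}), we get
\begin{eqnarray}
\label{bilinear}
\cE(f,g) & = & \sum_{y,i}w(y)p_i\left(f_i(y)-\bar f(y)\right)g(y+e_i).
\end{eqnarray}
The choice $g=\log f$ gives (\ref{dirichlet}), because $\sum_ip_i(f_i(y)-\bar f(y))\log\bar f(y)=0$.
\end{proof}

\subsection{Single-particle estimate}

We define the \emph{single-particle entropy} of $f$ by
\begin{eqnarray}
\label{def:S}
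\cS(f) \ := \ \sum_{y}w(y)h(y), & \textrm{where} & h(y) \ := \ \sum_{i}p_if_i(y)\log\frac{f_i(y)}{\bar f(y)}.
\end{eqnarray}
We shall use Gibbs' inequality: for $u,v\in(0,\infty)^n$, with $\bar u=\sum_ip_iu_i$ and $\bar v=\sum_ip_iv_i$,
\begin{eqnarray}
\label{gibbs}
\sum_ip_iu_i\log\frac{v_i}{\bar v} & \le & \sum_ip_iu_i\log\frac{u_i}{\bar u}.
\end{eqnarray}
To check it, apply $\log s\le s-1$ to $s=\frac{v_i\bar u}{u_i\bar v}$, multiply by $p_iu_i$ and sum over $i$.

\begin{proposition}[Dissipation of the single-particle entropy]\label{pr:main}
For all $t\ge0$,
\begin{eqnarray*}
\frac{d}{dt}\,\cS(P_tf) & \le & -\delta\,\cE(P_tf,\log P_tf).
\end{eqnarray*}
\end{proposition}

\begin{proof}
By the semi-group property, it suffices to treat $t=0$. The partial derivative of $\sum_jp_ju_j\log u_j-\bar u\log\bar u$ with respect to $u_i$ is $p_i\log(u_i/\bar u)$. Hence, by (\ref{commutation}),
\begin{eqnarray*}
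\left.\frac{d}{dt}\right|_{t=0}\cS(P_tf) & = & \sum_{y,i}w(y)p_i\,(Qf)(y+e_i)\log\frac{f_i(y)}{\bar f(y)}\\
& = & \sum_{y,z}w(y)Q'(y,z)\left[\sum_ip_if_i(z)\log\frac{f_i(y)}{\bar f(y)}\right]\\
& & -\ \sum_{y,i}w(y)p_i\,a_i(y)\left(f_i(y)-\bar f(y)\right)\log\frac{f_i(y)}{\bar f(y)}.
\end{eqnarray*}
By (\ref{gibbs}), the bracket is at most $h(z)$, with equality when $y=z$. Since $Q'(y,z)\ge0$ for $y\ne z$, the sum over $(y,z)$ is at most $\sum_{y,z}w(y)Q'(y,z)h(z)$, which vanishes because $wQ'=0$.

In the last line, the factors $f_i(y)-\bar f(y)$ and $\log(f_i(y)/\bar f(y))$ have the same sign, and $a_i(y)\ge\delta$. By (\ref{dirichlet}), the subtracted sum is therefore at least $\delta\,\cE(f,\log f)$.
\end{proof}

\subsection{The semi-group argument}

\begin{proof}[Proof of Theorems \ref{th:HS} and \ref{th:main}]
By Proposition \ref{pr:main} and (\ref{dissipation}), the function
\begin{eqnarray*}
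t & \mapsto & \cS(P_tf)-\delta\,\ent(P_tf)
\end{eqnarray*}
is non-increasing. It tends to $0$ as $t\to\infty$, since $P_tf$ converges to a positive constant, and $\cS$ and $\ent$ are continuous and vanish on constants. Its value at $t=0$ is thus non-negative, that is, $\delta\,\ent(f)\le\cS(f)$. Finally, subtracting (\ref{dirichlet}) from (\ref{def:S}) and using (\ref{gibbs}) with $u=(1,\ldots,1)$,
\begin{eqnarray*}
\cS(f)-\cE(f,\log f) & = & \sum_yw(y)\bar f(y)\sum_ip_i\log\frac{f_i(y)}{\bar f(y)} \ \le \ 0.
\end{eqnarray*}
This proves (\ref{sandwich}), so $\alpha(Q)\ge\delta$. In the setting of Theorem \ref{th:HS}, we have $\delta\ge\frac{\delta^2}{2\Delta}$.
\end{proof}

\begin{remark}[A by-product]
The intermediate bound $\delta\,\ent(f)\le\cS(f)$ also gives an ordinary log-Sobolev inequality. Let $n\ge2$, $p_\star:=\min_ip_i$ and $C:=\frac{\log(1/p_\star-1)}{1-2p_\star}$, with $C:=2$ if $p_\star=\frac12$. By \cite[Theorem A.1]{DS}, we have $\sum_ip_iu_i\log(u_i/\bar u)\le C\,\mathrm{Var}_p(\sqrt u)$ for every $u\in(0,\infty)^n$. Applying this to each $h(y)$ and using (\ref{bilinear}), we obtain
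\begin{eqnarray*}
\ent(f) & \le & \frac{C}{\delta}\,\cE\left(\sqrt f,\sqrt f\right),
\end{eqnarray*}
for any number of particles. For uniform $p$ the constant is of order $\frac{\log n}{\delta}$, compared with $\frac{40\Delta}{\delta^2}\log\frac{\Delta mn}{\delta}$ in \cite[Corollary 2]{STY}.
\end{remark}

\end{document}
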